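# Quantum state space is more curved at more mixed states: proofs of the conjectures of Petz, Dittmann, and Gibilisco–Isola

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1994 Petz conjectured that the scalar curvature of the Bogoliubov–Kubo–Mori metric increases as a quantum state becomes more mixed. We prove this in every dimension. We show more: the curvature is a strictly concave function of the state, with an explicit modulus. We also prove strict monotonicity for all Wigner–Yanase–Dyson metrics with exponent in $(0,1)$, except the Wigner–Yanase metric, whose curvature is constant.

## 1. Introduction

Jenčová [1] builds the quantum information manifold from the free energy $c_\varphi$ and equips it with dual exponential and mixture connections. For a density matrix $\rho$, the free energy is $\log\operatorname{Tr}e^{\log\rho+h}$, and its Hessian is the Bogoliubov–Kubo–Mori (BKM) metric. Classically this is the Fisher metric, which has constant curvature. In the quantum case the curvature depends on the state, and the basic question is whether it behaves like an entropy.

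Let $\mathcal S_n$, $n\ge2$, be the manifold of positive definite complex $n\times n$ matrices of trace one. Put $\phi_\ell(x)=x^\ell/\ell$ for $\ell>0$, and $\phi_0=\log$. For $0\le\beta\le1$ define
$$g^\beta_\rho(A,B)=\operatorname{Tr}\big(d\phi_\beta(\rho)[A]\;d\phi_{1-\beta}(\rho)[B]\big).$$
Then $g^0=g^1$ is the BKM metric. The others are the Wigner–Yanase–Dyson (WYD) metrics. Let $\mathrm{Scal}_\beta$ be the scalar curvature of $(\mathcal S_n,g^\beta)$. We write $\rho\prec\sigma$, and call $\rho$ *more mixed* than $\sigma$, if the spectrum of $\rho$ is majorized by that of $\sigma$.

**Petz's conjecture [2].** If $\rho\prec\sigma$, then $\mathrm{Scal}_0(\rho)\ge \mathrm{Scal}_0(\sigma)$.

### Previous results

- Petz [2] verified the case $n=2$. He discusses the conjecture again in [3].
- Dittmann [4] computed the scalar curvature of every monotone metric; see [5] for the real BKM case. He reduced the conjecture to the concavity of a function of three variables, for which he gave numerical evidence.
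- Andai [6] proved monotonicity for the summands of the curvature that involve two eigenvalues, and tested the remaining ones numerically. He also showed that the complex case implies the real case.
- Gibilisco and Isola showed that $\mathrm{Scal}_{1/2}$ is constant [7]. In [8] they conjectured that $\mathrm{Scal}_\beta$ is monotone for $\beta$ sufficiently close to the BKM value. They noted that no monotone metric was known to have strictly monotone curvature in all dimensions, and that monotonicity fails for the Bures metric.

To my knowledge, all three conjectures have remained open.

### New results

**Theorem A.** *For every $n\ge 2$, the function*
$$\rho\mapsto \mathrm{Scal}_0(\rho)-\frac{n^2-1}{24}\log\det\rho$$
*is concave on $\mathcal S_n$. In particular $\mathrm{Scal}_0$ is strictly concave. If $\rho\prec\sigma$, then*
$$\mathrm{Scal}_0(\rho)-\mathrm{Scal}_0(\sigma)\ \ge\ \frac{n^2-1}{24}\log\frac{\det\rho}{\det\sigma}\ \ge\ 0,$$
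*and the last inequality is strict unless $\rho$ and $\sigma$ are unitarily equivalent.*

This proves Petz's conjecture, and the proof establishes Dittmann's concavity conjecture. Consequently, the curvature at the Gibbs state of a nonscalar Hamiltonian increases strictly with temperature.

**Theorem B.** *Let $0<\beta<1$, $\beta\ne\frac12$. If $\rho\prec\sigma$ in $\mathcal S_n$ and the two states are not unitarily equivalent, then $\mathrm{Scal}_\beta(\rho)>\mathrm{Scal}_\beta(\sigma)$.*

This proves the Gibilisco–Isola conjecture on the whole interval. We do not treat the extension of the WYD family to $\beta\notin[0,1]$. Section 6 gives a consequence for tracial von Neumann algebras.

The proofs rest on two observations. A divided-difference identity expresses the curvature through integrals of power means. Chebyshev's integral inequality then reduces the required estimates to inequalities in one variable.

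## 2. The curvature in terms of power means

Since $g^\beta=g^{1-\beta}$, assume $0\le\beta<\frac12$. Put
$$\lambda=1-\beta,\qquad\kappa=1-2\beta,\qquad\nu=1-3\beta .$$
Let $\Delta=\{t\in[0,1]^3:\sum t_i=1\}$, with the measure $dt_1dt_2$. For $x,y,z>0$ set
$$I_\ell^a(x,y,z)=\int_\Delta(t_1x^\ell+t_2y^\ell+t_3z^\ell)^{a/\ell}\,dt .$$
For $\ell=0$ the integrand means $(x^{t_1}y^{t_2}z^{t_3})^a$. Define the symmetric functions
$$m=I_\lambda^{-1-\nu},\qquad M=I_\beta^{\nu},\qquad h=mM,\qquad E=\frac{\lambda I_\beta^{-1}-\beta I_\lambda^{-1}}{\kappa},\qquad f=2E-h .$$
The last three are homogeneous of degree $-1$.

**Proposition 1.** *If $\rho\in\mathcal S_n$ has eigenvalues $x_1,\dots,x_n$, then*
$$\mathrm{Scal}_\beta(\rho)=\frac{(n^2-1)(n^2-2)}4-\frac{\kappa^2}6{\sum_{i,j,k}}'f(x_i,x_j,x_k),\tag{1}$$
*where the prime omits the terms with $i=j=k$.*

*Proof.* By [4, Corollary 1], the scalar curvature of $\mathcal S_n$ exceeds that of the cone of positive definite matrices by $(n^2-1)(n^2-2)/4$. So we work on the cone.

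Let $\gamma=\phi_\beta\circ\phi_\lambda^{-1}$, $X_i=\phi_\lambda(x_i)$ and $U_i=\gamma(X_i)$. Write $\gamma_{ij}$ and $\gamma_{ijk}$ for the divided differences of $\gamma$ at the points $X_i$. In the coordinate $X=\phi_\lambda(\rho)$, the metric is the Hessian of $\operatorname{Tr}\Gamma(X)$, where $\Gamma'=\gamma$. At a diagonal point, the second and third derivatives of this potential are
$$g(A,B)=\sum\gamma_{ij}A_{ij}B_{ji},\qquad T(A,B,C)=\sum\gamma_{ijk}(A_{ij}B_{jk}C_{ki}+A_{ij}C_{jk}B_{ki}).$$
The scalar curvature of a Hessian metric is $\frac14(|T|^2-|\operatorname{tr}_gT|^2)$; see [9]. Put
$$H_{ijk}=\frac{\gamma_{ijk}^2}{\gamma_{ij}\gamma_{jk}\gamma_{ki}},\qquad K_{ijk}=\frac{\gamma_{iij}\gamma_{iik}}{\gamma_{ii}\gamma_{ij}\gamma_{ik}} .$$
Complexify, and use the orthonormal basis $e_{ij}/\sqrt{\gamma_{ij}}$. The two parts of $T$ overlap only when $i=j=k$, so
$$|T|^2=2\sum H_{ijk}+2\sum H_{iii},\qquad|\operatorname{tr}_gT|^2=4\sum K_{ijk}.$$
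Since $H_{iii}=K_{iii}$, the cone has scalar curvature $\sum'(\frac12H_{ijk}-K_{ijk})$. It remains to prove
$$H_{123}=\kappa^2h,\qquad K_{123}+K_{231}+K_{312}=\kappa^2(h+E)\tag{2}$$
at $(x_1,x_2,x_3)$. By continuity we may take these three points distinct.

As functions of $x$, the second derivatives of $\gamma$, $\gamma^{-1}$, $1/\gamma'$ and $\gamma'\circ\gamma^{-1}$ are $-\kappa x^{-1-\nu}$, $\kappa x^\nu$, $-\kappa\beta/x$ and $\kappa\lambda/x$ respectively. The Hermite–Genocchi formula $F[a_1,a_2,a_3]=\int_\Delta F''(t\cdot a)\,dt$ therefore gives
$$-\gamma_{123}=\kappa m,\qquad \frac{-\gamma_{123}}{\gamma_{12}\gamma_{23}\gamma_{31}}=\gamma^{-1}[U_1,U_2,U_3]=\kappa M,\tag{3}$$
$$(\gamma'\circ\gamma^{-1})[U_1,U_2,U_3]+(1/\gamma')[X_1,X_2,X_3]=\kappa^2E.\tag{4}$$
The first identity in (2) follows from (3).

Now let $\{i,j,k\}=\{1,2,3\}$. Since $\gamma_{ij}-\gamma_{ik}=\gamma_{123}(X_j-X_k)$, there is a single number $c$ with $\gamma_{ij}=-\gamma_{123}(X_k+c)$ for all three pairs. Partial fractions in $c$ give
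$$H_{123}=\frac{-1}{\gamma_{123}\prod_k(X_k+c)}=\sum_{k=1}^3\frac1{\gamma_{ij}(X_k-X_i)(X_k-X_j)}.\tag{5}$$
On the other hand,
$$K_{ijk}=\frac1{\gamma'(X_i)}\Big(\frac{\gamma'(X_i)}{U_i-U_j}-\frac1{X_i-X_j}\Big)\Big(\frac{\gamma'(X_i)}{U_i-U_k}-\frac1{X_i-X_k}\Big).$$
Expand and sum cyclically. The terms with two $U$-differences or two $X$-differences add up to (4). The two mixed terms containing $U_i-U_j$ add up to the $k$-th term of (5). This proves (2). ∎

For $\beta=0$, the function $-f/6$ is Dittmann's symmetrized curvature kernel. As a check, $f(x,x,x)=3/(4x)$ gives the known value $\mathrm{Scal}_0(I/n)=(n^2-1)(n^2-4)/8$ of [2, 4].

## 3. Reduction to one variable

Write $D=x\partial_x$ and $D_2=x^2\partial_x^2$, acting on the first variable. For a function $F$ of three variables, put
$$\langle F\rangle_\ell(x,y,z)=\frac{\int_z^yF(x,w,w)\,w^{\ell-1}dw}{\int_z^yw^{\ell-1}dw},$$
with the value $F(x,y,y)$ when $y=z$.

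**Lemma 2.**

(a) *If $F$ is $I_\ell^a$, $DI_\ell^a$ or $D_2I_\ell^a$, then $F=\langle F\rangle_\ell$.*

(b) *If $A(x,w,w)$ and $w^{-\kappa}B(x,w,w)$ are nonincreasing in $w$, then $\langle A\rangle_\lambda\langle B\rangle_\beta\le\langle AB\rangle_\beta$.*

(c) *If $0<\ell\le1$ and $a<0$, then $I_\ell^a$, $-DI_\ell^a$ and $D_2I_\ell^a$ are positive and decreasing in $y$ and $z$.*

*Proof.* (a) The function $I_\ell^a$ is a second divided difference $\Phi[X,Y,Z]$ in the coordinate $\phi_\ell$. Such a difference is the average of $\Phi[X,S,S]$ over $S$ between $Z$ and $Y$. Averaging commutes with differentiation in $x$.

(b) Apply Chebyshev's integral inequality for $\langle\cdot\rangle_\lambda$ to $A$ and $w^{-\kappa}B$, and use $\lambda-\kappa=\beta$.

(c) Differentiate the integrand. In each case the result is a positive combination of negative powers of $t_1x^\ell+t_2y^\ell+t_3z^\ell$, with coefficients independent of $y,z$. ∎

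The values at $y=z$ are governed by one function. Put
$$r_\ell(s)=\frac{\ell}{1-e^{-\ell s}},\qquad r_0(s)=\frac1s,\qquad p=\frac{r_\lambda-r_\beta}\kappa,\qquad P=1-p .$$

**Lemma 3.**

(a) *We have $P(s)=p(-s)$, $0<p<1$, and $0<p'\le p'(0)=\frac1{12}$. The function $p$ is convex on $(-\infty,0]$ and concave on $[0,\infty)$. Also $p(-4)<\frac7{30}$.*

(b) *The functions $G=\kappa pP-p'$ and $\varepsilon=p(\beta+\kappa p)-p'$ satisfy*
$$G+\beta p=(2p-1)r_\beta,\qquad\varepsilon=(2p-1)r_\lambda .$$

(c) *At the point $(e^{-s},1,1)$, where $D=-\partial_s$ and $D_2=\partial_s^2+\partial_s$, we have*
$$h=p^2,\qquad\frac{DM}M=\kappa P-\frac{p'}p,\qquad-\frac{Dm}m=\kappa P+\frac{p'}p,\qquad f=2e^sP^2+2p-3p^2 .$$

*Proof.* (a) We have $p(s)=\kappa^{-1}\int_\beta^\lambda\psi(\ell s)\,d\ell$, where $\psi(t)=\frac d{dt}\frac t{1-e^{-t}}$. The function $\psi$ has limits $0$ and $1$ at $\mp\infty$, satisfies $\psi(t)+\psi(-t)=1$, and
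$$\psi'(2w)=\frac{w\coth w-1}{2\sinh^2w}=\frac{w^2}{\sinh^2w}\sum_{j\ge1}\frac1{w^2+\pi^2j^2}.$$
So $\psi'$ is positive, even and decreasing on $[0,\infty)$, with $\psi'(0)=\frac16$. This gives all claims but the last.

The function $\ell\mapsto\psi(-4\ell)$ is convex on $[0,1]$. Its mean over $[\beta,1-\beta]$ is therefore at most its mean over $[0,1]$, which is $\frac14-\frac1{e^4-1}<\frac7{30}$.

(b) Substitute $r_\ell'=\ell r_\ell-r_\ell^2$ and $r_\lambda-r_\beta=\kappa p$.

(c) Logarithmic differentiation of $\gamma_{12}$ gives
$$\gamma_{112}/\gamma_{12}=-\kappa x_1^{-\lambda}\,p(\log(x_1/x_2)).$$
Let $\Lambda(x)=(\phi_\lambda(x)-\phi_\lambda(1))/(\phi_\beta(x)-\phi_\beta(1))$. At $(e^{-s},1,1)$, this formula and (3) give
$$m=p/\Lambda,\qquad M=p\Lambda,\qquad D\log\Lambda=\kappa P.\tag{6}$$
The first three claims follow. We also get
$$K_{123}=\kappa^2x_1^{-1}\,p(\log(x_1/x_2))\,p(\log(x_1/x_3)).$$
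By (2), $h+E=e^sP^2+p$ at $(e^{-s},1,1)$, which gives the formula for $f$. ∎

## 4. Proof of Theorem A

In this section $\beta=0$, so
$$m=\int_0^\infty\frac{dt}{(x+t)(y+t)(z+t)},\qquad M=\int_\Delta x^{t_1}y^{t_2}z^{t_3}dt,\qquad E=\int_\Delta x^{-t_1}y^{-t_2}z^{-t_3}dt .$$

**Lemma 4.** $\partial_x\partial_yh\ge0$.

*Proof.* By homogeneity take $z=1$. Let $L(x,y)=\int_0^1x^ty^{1-t}dt$ be the logarithmic mean. Formula (5) reads
$$h(x,y,1)=\frac{L(y,1)}{(x-y)(x-1)}+\frac{L(x,1)}{(y-x)(y-1)}+\frac{L(x,y)}{(x-1)(y-1)} .$$
With $w_t(x)=(x^t-1)/(x-1)$, this rearranges to
$$h(x,y,1)=\int_0^1\Big(w_t(x)w_{1-t}(y)-\frac{w_t(x)-w_t(y)}{x-y}\Big)dt .$$
For $0<t<1$,
$$w_t(x)=\frac{\sin\pi t}\pi\int_0^\infty\frac{a^t\,da}{(1+a)(x+a)} .$$
Hence $h(x,y,1)$ is a positive mixture of the functions $\frac1{(x+a)(y+b)}$ with $a,b>0$. Each of these has a positive mixed derivative. ∎

**Lemma 5.** $-Dh\le-DE$.

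*Proof.* Put $m_1=-Dm$. The integral formulas show that $0<m_1\le m$ and $DM\ge0$. Thus
$$-Dh=m_1M-m\,DM\le m_1(M-DM).$$
Moreover, $w^{-1}(M-DM)(x,w,w)=\int_0^1t^2(x/w)^{1-t}dt$ decreases in $w$. Lemma 2 gives
$$-Dh\le\langle m_1(M-DM)\rangle_0,\qquad -DE=\langle-DE\rangle_0 .$$
By homogeneity, it suffices to prove $m_1(M-DM)\le-DE$ at the points $(e^{-s},1,1)$.

Let $F(s)=\int_0^1e^{ts}dt$. Then $F'=pF$ and $F''=(p^2+p')F$. At $(e^{-s},1,1)$ we have $-DE=F'-F''$. By Lemma 3(c), the required inequality is
$$(pP+p')(p^2+p')\le(pP-p')F.\tag{7}$$
By Lemma 3(a,b), $pP-p'=(2p-1)/s\ge2p'$. Hence $pP+p'\le2(pP-p')$, and (7) will follow from $2F''\le F^2$.

For $s\ge0$,
$$F^2=\int_0^2\min(t,2-t)e^{ts}dt\ge2\int_0^1te^{ts}dt\ge2F''.$$
For $s=-u<0$,
$$u^3e^{2u}(F^2-2F'')=(u-4)e^{2u}+2(u^2+u+2)e^u+u=\sum_{k\ge3}\big(2^{k-1}(k-8)+2k^2+4\big)\frac{u^k}{k!}.$$
The bracketed coefficients for $k=3,\dots,7$ are $2,4,6,12,38$, and all later ones are clearly positive. ∎

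*Proof of Theorem A.* Write the variables as $x_1,x_2,x_3$, and for $\xi\in\mathbb R^3$ put
$$Q_F(\xi)=\sum_{i,j}x_ix_j\,\partial_i\partial_jF\;\xi_i\xi_j .$$
By Lemma 4 and symmetry, the matrix $(x_ix_j\partial_i\partial_jh)$ has nonnegative off-diagonal entries. By Euler's identity, its $i$-th row sum is $-2x_i\partial_ih$. Using $2\xi_i\xi_j\le\xi_i^2+\xi_j^2$ and then Lemma 5, we get
$$Q_h(\xi)\le-2\sum_ix_i\partial_ih\;\xi_i^2\le2\int_\Delta\Big(\sum_it_i\xi_i^2\Big)\prod_jx_j^{-t_j}\,dt .$$
Direct differentiation gives
$$Q_E(\xi)=\int_\Delta\Big((t\cdot\xi)^2+\sum_it_i\xi_i^2\Big)\prod_jx_j^{-t_j}\,dt .$$
Therefore
$$Q_f(\xi)\ge2\int_\Delta(t\cdot\xi)^2\prod_jx_j^{-t_j}\,dt.\tag{8}$$
So $f$ is strictly convex on $(0,\infty)^3$. This is Dittmann's conjecture.

On $(0,1]^3$, the right side of (8) is at least
$$2\int_\Delta(t\cdot\xi)^2dt=\frac{|\xi|^2+(\sum\xi_i)^2}{12}\ge\frac{|\xi|^2}{12}.$$
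Hence $f+\frac1{12}\log(x_1x_2x_3)$ is convex there. Since $\sum'\log(x_ix_jx_k)=3(n^2-1)\log\det\rho$, formula (1) shows that $\mathrm{Scal}_0-\frac{n^2-1}{24}\log\det$ is a symmetric concave function of the eigenvalues.

Such a function is Schur-concave. It is also concave in the matrix, by Ky Fan's majorization $\operatorname{spec}(A+B)\prec\operatorname{spec}^\downarrow(A)+\operatorname{spec}^\downarrow(B)$; see [10]. Finally, $\log\det$ is strictly concave and strictly Schur-concave. ∎

## 5. Proof of Theorem B

Now let $0<\beta<\frac12$. The main step is to show that $f$ is strictly convex in each variable separately.

**Lemma 6.** *We have $p'<pP$ and*
$$p''\le\frac{p'}2-\frac{2p'^2}P.\tag{9}$$
*If $\nu\ge0$, then $G\le\nu pP$ and $\varepsilon\le\lambda p^2$.*

*Proof.* We have $\Lambda(x)=\int_0^1(tx^\beta+1-t)^{\kappa/\beta}dt$. Normalize the integrand to a probability density, and let $\tau=tx^\beta/(tx^\beta+1-t)\in[0,1]$. By (6), $P=\mathbb E\tau$. Applying $D$ once more gives
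$$p'=\beta\,\mathbb E[\tau(1-\tau)]+\kappa\operatorname{Var}\tau=\beta pP+\nu\operatorname{Var}\tau .$$
Since $0\le\operatorname{Var}\tau\le pP$, we get $p'\le\max(\beta,\kappa)pP<pP$. If $\nu\ge0$, we get $p'\ge\beta pP$, which gives the bounds on $G$ and $\varepsilon$.

For (9), put $\zeta=e^{s/2}$, so that
$$\kappa P=\frac\beta{\zeta^{2\beta}-1}-\frac\lambda{\zeta^{2\lambda}-1}.$$
This function of $\zeta$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, because the poles at $1$ cancel. It is bounded near $0$ and vanishes at infinity. On the upper edge of the cut its imaginary part is negative, since $\sin2\pi\beta>0>\sin2\pi\lambda$.

Cauchy's formula therefore gives $P=\int_0^\infty(\zeta+t)^{-1}d\mu(t)$ with $\mu\ge0$. By Cauchy–Schwarz, $PP_{\zeta\zeta}\ge2P_\zeta^2$. This is (9), because $\zeta P_\zeta=-2p'$ and $\zeta^2P_{\zeta\zeta}=2p'-4p''$. ∎

**Lemma 7.** *There is a function $W$, homogeneous of degree $-1$, such that*
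$$D_2f\ge\langle D_2f-W\rangle_\beta ,$$
*and such that at $(e^{-s},1,1)$*
$$W<p^2P(1+4P)\quad(s\ge0),\qquad W\le e^sP^2\quad(s<0).\tag{10}$$

*Proof.* Lemma 2, with $A=D_2I_\lambda^{-1}$ and $B=1$, gives $D_2E\ge\langle D_2E\rangle_\beta$. It therefore suffices to find $W$ satisfying (10) and
$$D_2h\le\langle D_2h+W\rangle_\beta.\tag{11}$$
If $\nu<0$, Lemma 2 applies to each term of
$$D_2h=(D_2m)M+2(-Dm)(-DM)+m\,D_2M,$$
and we take $W=0$. From now on assume $\nu\ge0$.

*Definition of $W$.* For a constant $C>0$,
$$m=C\int_0^\infty\frac{t^{\beta/\lambda}\,dt}{(x^\lambda+t)(y^\lambda+t)(z^\lambda+t)} .$$
This follows by inserting $1/(a_1a_2a_3)=2\int_\Delta(u\cdot a)^{-3}du$ and integrating in $t$. Put
$$m_1=-\frac{Dm}{\lambda},\qquad m_2=\frac{D_2m}{\lambda(1+\lambda)} .$$
These are obtained by inserting into the integral the factors $\theta=x^\lambda/(x^\lambda+t)$ and $\theta(\beta+2\lambda\theta)/(1+\lambda)$ respectively. The second factor lies in $[\theta^2,\theta]$, so
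$$0\le m_1-m_2\le m-m_1.\tag{12}$$

Let $J$ be the integrand of $M$. Put $\tau=t_1x^\beta/(t_1x^\beta+t_2y^\beta+t_3z^\beta)$ and $\bar\tau=1-\tau$. Then $DJ=\nu\tau J$ and $D_2J=-\nu\tau(1-\nu\tau-\beta\bar\tau)J$, so
$$0\le-D_2M\le DM.\tag{13}$$
We have $D_2h=m_2B-W$, where
$$B=\lambda(1+\lambda)M-2\lambda DM+D_2M,$$
$$W=2\lambda(m_1-m_2)DM-(m-m_2)D_2M\ \ge0 .$$

*Proof of (11).* The integrand of $B$ is $JQ$, where
$$Q=\omega+\omega^2+\nu\beta\tau\bar\tau,\qquad\omega=2\beta+\nu\bar\tau .$$
Since $\nu\tau\bar\tau\le\nu\bar\tau(1-\nu\bar\tau)\le\omega/(1+\omega)$, we have
$$\tau\bar\tau\,\frac{dQ}{d\bar\tau}\le\nu\tau\bar\tau(1+2\omega)+\nu\beta\tau\bar\tau\le Q .$$
Along $y=z=w$ we have $w\partial_w\bar\tau=\beta\tau\bar\tau$ and $w\partial_w\log J=\nu\bar\tau$. Hence $w\partial_w\log(JQ)\le\nu+\beta=\kappa$, so $w^{-\kappa}B(x,w,w)$ is nonincreasing. Lemma 2 gives
$$D_2h\le m_2B\le\langle m_2B\rangle_\beta=\langle D_2h+W\rangle_\beta .$$

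*Proof of (10).* At $(e^{-s},1,1)$, Lemma 3(c) gives $m\,DM=pG$ and $(m-m_1)/m=\varepsilon/(\lambda p)$. In particular $G,\varepsilon\ge0$. By (13) and Lemma 6,
$$W\le(m+2\lambda m_1)DM=pG\Big(1+2\kappa P+\frac{2p'}p\Big)<p^2P(1+4P).$$
By (12) and (13), also
$$W\le4(m-m_1)DM=4G\varepsilon/\lambda .$$

Let $s=-u<0$. We have $r_\ell(-u)=-e^{-\ell u}r_\ell(u)$. Lemmas 3(b) and 6 give
$$\varepsilon(s)=e^{-\lambda u}\varepsilon(u)\le\lambda e^{-\lambda u}P(s)^2 .$$
Next use $G\le\nu p$, $r_\beta(u)\le\beta+1/u$ and $1-2p(s)\le\min(1,u/6)$. These give
$$\kappa G\le\nu(G+\beta p)=\nu(1-2p)e^{-\beta u}r_\beta(u)\le\nu\big(\beta+\tfrac16\big)e^{-\beta u}\le\tfrac\kappa4e^{-\beta u}.$$
The last step holds because $\kappa-4\nu(\beta+\frac16)=\frac13(1-6\beta)^2$. Multiplying the two bounds gives $W\le e^{-u}P^2$. ∎

**Proposition 8.** $\partial_x^2f>0$.

*Proof.* By Lemma 7 and homogeneity, it suffices to prove $D_2f>W$ at $(e^{-s},1,1)$. Put $v=e^{s/2}P$ and $q=p'+p''$. By (9),
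$$(\partial_s^2+\partial_s)v^2=e^s(2P^2-6Pp'+2p'^2-2Pp'')\ge e^s(2P^2-7Pp'+6p'^2)=vv'+6v'^2 .$$
Lemma 3(c) now gives
$$\tfrac12D_2f\ge vv'+6v'^2-Z,\qquad Z=(3p-1)q+3p'^2.\tag{14}$$

*Case $s\ge0$.* By (9),
$$\Big(\frac{v'}{p'}\Big)'=\frac v{2p'^2}\Big(\frac{p'}2-\frac{2p'^2}P-p''\Big)\ge0 .$$
At $s=0$ we have $v=p=\frac12$ and $v'=2p'$. Hence $v'\ge2p'$ and $v\ge2p-\frac12$. From $v'=v/2-vp'/P$ we then obtain
$$v'\ge\frac{vP}{2P+v}\ge\frac{(4p-1)P}3 .$$
Here $q\le p'$ and $p\ge\frac12$, so (14) yields
$$\tfrac12D_2f\ge\frac p2v'+\frac{21}4v'^2\ge\frac{p^2P}2+P^2\Big(\frac7{12}(4p-1)^2-\frac p6\Big)\ge\frac{p^2P}2(1+4P).$$
The last step uses $4p-1\ge2p$ and $p\le2p^2$. By (10), $D_2f>W$.

*Case $s=-u<0$.* By (10) and (14),
$$\tfrac12(D_2f-W)\ge e^{-u}\big(\tfrac32P^2-7Pp'+6p'^2\big)-Z\ge e^{-u}N(P)-Z,$$
where $N(P)=\frac32P^2-\frac7{12}P+\frac1{24}$. The second inequality holds because $P\ge\frac12$, so the bracket decreases in $p'\in[0,\frac1{12}]$. The function $N$ is positive and increasing for $P\ge\frac12$.

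By convexity of $p$ and (9), $p'\le q\le\frac32p'-2p'^2\le\frac19$. Hence
$$Z\le\tfrac34(4p-1)p'\quad\text{if }p\le\tfrac13,\qquad Z\le\tfrac{3p-1}9+\tfrac1{48}\quad\text{if }p\ge\tfrac13 .$$
If $p\le\frac14$, then $Z\le0$ and we are done.

Otherwise Lemma 3(a) gives $u<4$ and, by convexity, $p\le\frac12-\frac u{15}$. With $w=2u/3$, it follows that
$$8Z\le\max\Big(\frac12-\frac w5,\ \frac{11}{18}-\frac{4w}{15}\Big).\tag{15}$$
Also
$$8N(P)\ge1+\frac{22u}{45}+\frac{4u^2}{75}\ge e^{u/3}\qquad(0\le u\le4).$$
Indeed, the quadratic has real negative roots, so it is log-concave on $[0,4]$. The inequality holds at $u=0$, and at $u=4$ because $857/225>3.8>e^{4/3}$. Thus $8e^{-u}N(P)\ge e^{-w}$.

Finally, $e^{-w}+cw\ge c(1-\log c)$ for every $c>0$. Since
$$\tfrac15(1+\log5)>0.52>\tfrac12,\qquad\tfrac4{15}\big(1+\log\tfrac{15}4\big)>0.619>\tfrac{11}{18},$$
the number $e^{-w}$ exceeds the right side of (15). ∎

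The omitted diagonal terms in (1) require one more estimate.

**Lemma 9.** *For fixed $x+y$, the sum $f(x,y,y)+f(y,x,x)$ is strictly increasing in $|x-y|$.*

*Proof.* Put $s=\log(y/x)$. By Lemma 3(c), the sum equals $\Xi(s)/(x+y)$, where
$$\Xi=(1+e^s)(1-p^2)+(1+e^{-s})(1-P^2)$$
is even. Let $s>0$. Integrating $p'<pP$ gives $e^s>p/P$. Therefore
$$\begin{aligned}\Xi'&=e^s(1-p^2)-e^{-s}(1-P^2)-2p'\big[(1+e^s)p-(1+e^{-s})P\big]\\&>e^sP^2(1+2p)-e^{-s}p^2(1+2P)-2pP(p-P)\\&>pP(1+2p)-pP(1+2P)-2pP(p-P)=0 .\qquad∎\end{aligned}$$

*Proof of Theorem B.* Let $\Sigma=\sum'f(x_i,x_j,x_k)$, and suppose $x_1>x_2$. By the symmetry of $f$,
$$\begin{aligned}\tfrac13(\partial_1-\partial_2)\Sigma={}&(\partial_1-\partial_2)\big[f(x_1,x_2,x_2)+f(x_2,x_1,x_1)\big]\\&+\sum_{(j,k)\notin\{1,2\}^2}\big[f_x(x_1,x_j,x_k)-f_x(x_2,x_j,x_k)\big],\end{aligned}$$
where $f_x$ is the derivative in the first argument. The first term is positive by Lemma 9. Every term of the sum is positive by Proposition 8.

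So $\Sigma$ strictly decreases when two unequal eigenvalues move towards each other with their sum fixed. Up to permutations, every majorization is a finite sequence of such moves [10, Chapter II]. Formula (1) completes the proof. ∎

## 6. A nonparametric consequence

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\mathrm{tr}$. Consider the states whose density $d$ is bounded with bounded inverse. These are exactly the perturbations of the trace by bounded self-adjoint elements, in the sense of [1]. If $\mu_d$ is the spectral distribution of $d$, define
$$\mathcal R_\beta(d)=\frac14-\frac{\kappa^2}6\int f\,d\mu_d^{\otimes3},\qquad0\le\beta<\tfrac12 .$$
This is a renormalized scalar curvature. By (1) and homogeneity, $n^{-4}\mathrm{Scal}_\beta(\rho_n)\to\mathcal R_\beta(d)$ whenever the spectral distributions of $n\rho_n$ converge weakly to $\mu_d$ within a fixed compact subset of $(0,\infty)$.

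**Corollary.** *For every positive, unital, trace-preserving linear map $T$ on $\mathcal M$, we have $\mathcal R_\beta(Td)\ge\mathcal R_\beta(d)$.*

*Proof.* For real $c$ we have $Td-c\le T((d-c)_+)$, so $\mathrm{tr}(Td-c)_+\le\mathrm{tr}(d-c)_+$. The two spectral distributions have the same mean. Hence $\int F\,d\mu_{Td}\le\int F\,d\mu_d$ for every convex $F$ on $(0,\infty)$. By (8) and Proposition 8, $f$ is convex in each variable. Apply the inequality to the three variables in turn. ∎
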